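\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\conv}{conv}

\title{The Kondo--Tanaka Diffeomorphism Theorem without Triangle Comparison\footnote{2020 Mathematics Subject Classification. Primary 53C21; Secondary 53C20.}
\footnote{Keywords: volume growth, radial curvature, critical point, gradient flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo and Tanaka showed that a complete non-compact Riemannian $n$-manifold is diffeomorphic to $\R^n$ if its volume growth, measured against a rotationally symmetric model of infinite volume, is at least an explicit constant. We give a short proof of their theorem, with the same constant, which uses no form of Toponogov's theorem. Its main step is to push one short curve outward by a radial flow and to compare its length with that of a straight segment in a flat cone.
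\end{abstract}

\section{Introduction}\label{sec:intro}

Let $M$ be a complete non-compact connected Riemannian manifold of dimension $n\ge2$, let $p\in M$, and put $r:=d(p,\,\cdot\,)$. Following Grove and Shiohama \cite{GS}, a point $x\ne p$ is called {\em critical} for $r$ if each non-zero vector at $x$ makes an angle at most $\pi/2$ with some minimal geodesic from $x$ to $p$. The basic fact of their theory is the following.

\begin{theorem}[{\cite{GS}; see \cite[Chapter 11]{P}}]\label{thm:GS}
If $r$ has no critical point in $M\setminus\{p\}$, then $M$ is diffeomorphic to $\R^n$.
\end{theorem}

Otsu \cite{O} excluded critical points by assuming almost Euclidean volume growth, non-negative Ricci curvature, and a decaying lower bound on sectional curvature. A further result of this kind is due to do Carmo and Xia \cite{dCX}. Using convergence theory, Cheeger and Colding \cite[Theorem A.1.11]{CC} obtained a diffeomorphism to $\R^n$ with no assumption on sectional curvature. Kondo and Tanaka \cite{KT1} then allowed the Ricci curvature to change sign, by comparing $M$ with a rotationally symmetric model. Our aim is a simpler proof of their theorem. We first recall its terms.

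\bigskip

An {\em $n$-model} $(\wt M^n,\tilde p)$ with {\em radial curvature function} $G$ is $\R^n$, with origin $\tilde p$ and metric $dt^2+f(t)^2d\theta^2$ in polar coordinates, where
\[
f''+Gf=0,\qquad f(0)=0,\qquad f'(0)=1,\qquad f>0\ \text{ on }(0,\infty).
\]
A $2$-model is a {\em non-compact model surface of revolution}. All geodesics in this article have unit speed. The {\em radial Ricci curvature} of $M$ at $p$ is {\em bounded from below by $G$} if
\[
\Ric(\gamma'(t),\gamma'(t))\ge (n-1)\,G(t)
\]
along each minimal geodesic $\gamma$ with $\gamma(0)=p$. The {\em radial sectional curvature} is {\em bounded from below by $K$} if, along each such $\gamma$, all planes containing $\gamma'(t)$ have curvature at least $K(t)$. Finally, put
\[
F(\delta):=\frac{\int_0^\delta\sin^{n-2}t\,dt}{\int_0^\pi\sin^{n-2}t\,dt},\qquad 0\le\delta\le\pi .
\]
This is the proportion of the unit $(n-1)$-sphere covered by a ball of radius $\delta$.

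\begin{MT}[Kondo--Tanaka \cite{KT1}]
The following hold for every $p\in M$.
\begin{enumerate}[{\rm ({A--}1)}]
\item
There are an $n$-model $(\wt M^n,\tilde p)$ and a non-compact model surface of revolution whose radial curvature functions $G$ and $K$ are locally Lipschitz and bound from below, respectively, the radial Ricci and the radial sectional curvature of $M$ at $p$.
\item
For any such models, put
\[
K^*:=\min\{0,G,K\},\qquad \delta(K^*):=\frac\pi2\exp\left(\int_0^\infty tK^*(t)\,dt\right),
\]
where $\exp(-\infty)=0$. If the distance balls about $p$ and $\tilde p$ satisfy
\begin{enumerate}[{\rm ({B--}1)}]
\item $\displaystyle\lim_{t\to\infty}\vol B_t(\tilde p)=\infty$ and
\item $\displaystyle\lim_{t\to\infty}\frac{\vol B_t(p)}{\vol B_t(\tilde p)}\ge1-F(\delta(K^*))$,
\end{enumerate}
then $M$ is diffeomorphic to $\R^n$.
\end{enumerate}
\end{MT}

We keep the outline of \cite{KT1}, which goes back to \cite{O}: large volume growth produces many rays from $p$, whereas no ray can start in a direction close to that of a critical point. The difficulty lies in the second statement. In \cite{KT1} it is derived from a generalized Toponogov theorem for model surfaces, established in a separate article \cite[Theorem 4.12]{KT2}, together with Cohn-Vossen's lemma on asymptotic angles, the Gauss--Bonnet theorem, and a formula for the total curvature of the model. The earlier angle estimates of Abresch \cite{A} also rest on a generalized Toponogov theorem. The sectional curvature version of the Main Theorem was recently applied in \cite{HK}; we know of no proof of the Main Theorem other than the original one.

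We replace these four tools by one observation. There is an outward flow on $M$ which runs along rays, stops at critical points, and stretches curves no more than the corresponding flow on a non-positively curved model does. If a ray started too close to the direction of a critical point $x$, this flow would produce a path from $x$ to a distant point of the ray that is shorter than the triangle inequality permits. Apart from Theorem \ref{thm:GS}, we use only the variation formulas for length, Bishop's inequality, and standard facts on differential equations, including Peano's existence theorem in its set-valued form. The equality case of volume comparison, used in \cite{KT1} when $\delta(K^*)=0$, is not needed either.

The flow technique is borrowed. Gradient flows of semiconcave functions are due to Sharafutdinov, Perelman and Petrunin, and shrinking towards $p$ before flowing outward is how the gradient exponential map is constructed for constant lower curvature bounds; see \cite[Sections 1--3]{Pt}. Lemmas \ref{lem:hess} and \ref{lem:flow} are radial curvature versions of the estimates found there, and we prove them directly. The flow of a Riemannian distance function is treated as a differential inclusion in \cite{ACNS}. Our contribution is the resulting proof of the angle estimate, Lemma \ref{lem:angle}.

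\section{Volume Growth and the Measure of Rays}\label{sec:rays}

This section contains two facts from \cite{KT1}, with short proofs. Assume that the radial Ricci curvature at $p$ is bounded from below by the continuous radial curvature function of an $n$-model $(\wt M^n,\tilde p)$. Let $\nu$ be the rotation invariant probability measure on the unit sphere $\Sph_p^{n-1}\subset T_pM$, and let $\rho(v)\in(0,\infty]$ be the distance to the cut point in the direction $v$. The directions of rays form the closed set $A_p:=\{v\in\Sph_p^{n-1}\mid\rho(v)=\infty\}$.

\begin{lemma}\label{lem:mass}
If {\rm (B--1)} holds, then
$\displaystyle\limsup_{t\to\infty}\frac{\vol B_t(p)}{\vol B_t(\tilde p)}\le\nu(A_p)$.
\end{lemma}

\begin{proof}
Bishop's inequality says that the volume density of $M$ in polar coordinates $(t,v)$ is at most $f(t)^{n-1}$ for $t<\rho(v)$. Hence
\[
\frac{\vol B_t(p)}{\vol B_t(\tilde p)}\le
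\int_{\Sph_p^{n-1}}\frac{\vol B_{\min\{t,\,\rho(v)\}}(\tilde p)}{\vol B_t(\tilde p)}\,d\nu(v).
\]
The integrand lies in $[0,1]$ and, by (B--1), tends to the indicator function of $A_p$. Apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:caps}
Let $0\le\delta\le\pi/2$, and let $v_1,v_2\in\Sph_p^{n-1}\setminus A_p$ be distinct. If every vector of $A_p$ makes an angle at least $\delta$ with both, then $\nu(A_p)<1-F(\delta)$.
\end{lemma}

\begin{proof}
The complement of $A_p$ is open and non-empty, which settles the case $\delta=0$. If $\delta>0$, it contains the open spherical ball $\B_\delta(v_1)$, of measure $F(\delta)$, and also the non-empty open set $\B_\delta(v_2)\setminus\overline{\B_\delta(v_1)}$.
\end{proof}

\section{Proof of the Diffeomorphism Theorem}\label{sec:proof}

Assertions (A--1) and (A--2) are Theorems \ref{thm:A1} and \ref{thm:A2} below.

\begin{theorem}\label{thm:A1}
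Assertion {\rm (A--1)} holds, even with smooth $G$ and $K$.
\end{theorem}

\begin{proof}
By compactness, there are numbers $0<k_1\le k_2\le\cdots$ such that all sectional curvatures on $\overline{B_{j+1}(p)}$ are at least $-k_j^2$. Take a smooth non-increasing $K$ with $K=-k_1^2$ on $[0,1]$ and $K(j)=-k_j^2$ for all $j\ge1$, and put $G:=K$. Both curvature bounds hold. Since $G<0$, we have $f(t)\ge t$, and near $0$ we have $f(t)=k_1^{-1}\sinh k_1t$. So $f$ defines a smooth model in each dimension.
\end{proof}

From now on, $K$ is {\em any} continuous lower bound for the radial sectional curvature at $p$. Put $K_-:=\min\{0,K\}$, and define $m$ by
\[
m''+K_-m=0,\qquad m(0)=0,\qquad m'(0)=1.
\]
Then $m'$ is non-decreasing, so $t\le m(t)\le tm'(t)$ and $(\log m')'=-K_-m/m'\le-tK_-$. Therefore
\begin{equation}\label{eq:L}
1\le L:=\lim_{t\to\infty}m'(t)\le\exp\left(-\int_0^\infty tK_-(t)\,dt\right).
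\end{equation}

We shall flow along the vector field $m(r)\nabla r$. To give it a meaning on the cut locus, put $V(p):=\{0\}$ and, for $y\ne p$,
\[
V(y):=\conv\{\,m(r(y))\,\gamma'(r(y))\mid\gamma\text{ is a minimal geodesic from $p$ to $y$}\,\}.
\]
Limits of minimal geodesics are minimal, so $V$ has compact convex values and a closed graph. Moreover,
\begin{equation}\label{eq:crit}
0\in V(x)\quad\text{if $x$ is critical.}
\end{equation}
Indeed, otherwise some vector has positive inner product with all of $V(x)$, and so makes an obtuse angle with every minimal geodesic from $x$ to $p$.

The next lemma is the usual Hessian comparison. It is the only place where sectional curvature enters the proof of (A--2).

\begin{lemma}\label{lem:hess}
Let $\eta:[0,\ell]\to M$, $\ell>0$, be a geodesic on which $r\le b$. Then, for all $\xi_0\in V(\eta(0))$ and $\xi_1\in V(\eta(\ell))$,
\[
\langle\xi_1,\eta'(\ell)\rangle-\langle\xi_0,\eta'(0)\rangle\le m'(b)\,\ell .
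\]
\end{lemma}

\begin{proof}
Put $\varphi(t):=\int_0^tm$ and $u:=\varphi\circ r\circ\eta$. Fix $s$ with $a:=r(\eta(s))>0$, and any minimal geodesic $\gamma$ from $p$ to $\eta(s)$. Let $W$ be the parallel field along $\gamma$ with $W(a)=\eta'(s)$, and let $\lambda(\varepsilon)$ be the length of the curve
\[
t\longmapsto\exp_{\gamma(t)}\Bigl(\varepsilon\,\frac{m(t)}{m(a)}\,W(t)\Bigr),\qquad0\le t\le a,
\]
which joins $p$ to $\eta(s+\varepsilon)$. With $c:=\langle\gamma'(a),\eta'(s)\rangle$, the variation formulas give $\lambda'(0)=c$ and
\[
\lambda''(0)\le\frac{1-c^2}{m(a)^2}\int_0^a\bigl(m'^2-K_-m^2\bigr)\,dt=(1-c^2)\,\frac{m'(a)}{m(a)} .
\]
Thus $\psi:=\varphi\circ\lambda$ touches $u(s+\,\cdot\,)$ from above at $0$, and
\[
\psi'(0)=\langle m(a)\gamma'(a),\eta'(s)\rangle,\qquad\psi''(0)\le m'(a)\le m'(b).
\]
If $\eta(s)=p$, use instead $\psi(\varepsilon):=\varphi(|\varepsilon|)$, for which $\psi'(0)=0$ and $\psi''(0)=1\le m'(b)$.

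The bounds on $\psi''(0)$ show that $u(s)-m'(b)s^2/2$ is concave, so $u'(\ell-)-u'(0+)\le m'(b)\ell$. The values of $\psi'(0)$ give, on taking convex combinations, $u'(0+)\le\langle\xi_0,\eta'(0)\rangle$ and $u'(\ell-)\ge\langle\xi_1,\eta'(\ell)\rangle$.
\end{proof}

In the next two lemmas we assume $L<\infty$, so that $t\le m(t)\le Lt$. The flow $T_\tau$ of the field $m(t)\,d/dt$ on $(0,\infty)$ then exists for all $\tau\in\R$, and $T_{-\tau}(t)\le e^{-\tau}t$ for $\tau\ge0$. As for any flow on an interval,
\begin{equation}\label{eq:T}
\frac{\partial}{\partial t}T_\tau(t)=\exp\int_0^\tau m'(T_\sigma(t))\,d\sigma=\frac{m(T_\tau(t))}{m(t)} .
\end{equation}

A {\em trajectory} is a locally Lipschitz curve $y(\tau)$ in $M$ with $y'\in V(y)$ almost everywhere. Trajectories exist for a short time from every point, by the set-valued Peano theorem applied in a chart (\cite[\S7]{F}, \cite[Chapter 2, \S1]{AC}): {\em if a locally bounded set-valued map $V$ from an open subset of $\R^n$ to $\R^n$ has a closed graph and non-empty compact convex values, then $y'\in V(y)$ has a Lipschitz solution on some interval $[0,\varepsilon]$ for each initial point.}

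\begin{lemma}\label{lem:flow}
Each $y\in M$ is the initial point of a unique trajectory $\tau\mapsto\Phi_\tau(y)$, $\tau\ge0$. The map $\Phi_\tau$ is Lipschitz, and if $t=r(y)>0$, then
\begin{equation}\label{eq:lip}
\limsup_{z\to y}\frac{d(\Phi_\tau(y),\Phi_\tau(z))}{d(y,z)}\le\frac{m(T_\tau(t))}{m(t)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $y(\tau)$ and $z(\tau)$ be trajectories, and let $\ell(\tau)$ be their distance. On a minimal geodesic between them, $r\le r(y(\tau))+\ell(\tau)$. The first variation inequality and Lemma \ref{lem:hess} therefore give
\begin{equation}\label{eq:gronwall}
\ell'\le m'\bigl(r(y(\tau))+\ell\bigr)\,\ell\le L\ell
\end{equation}
almost everywhere (on $\{\ell=0\}$, we have $\ell'=0$ almost everywhere). So $\ell(\tau)\le e^{L\tau}\ell(0)$, which gives uniqueness and the Lipschitz property. Since $|y'|\le m(r(y))\le Lr(y)$ and $M$ is complete, trajectories extend to all $\tau\ge0$.

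If $r(y(0))=t>0$, then $(r\circ y)'\le m(r\circ y)$ yields $r(y(\sigma))\le T_\sigma(t)$. As $m'$ is non-decreasing, (\ref{eq:gronwall}) now gives
\[
\ell(\tau)\le\ell(0)\exp\int_0^\tau m'\bigl(T_\sigma(t)+e^{L\sigma}\ell(0)\bigr)\,d\sigma .
\]
Divide by $\ell(0)$, let $\ell(0)\to0$, and use (\ref{eq:T}).
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:angle}
Let $\gamma:[0,a]\to M$ be a minimal geodesic from $p$ to a critical point $x$, and let $\mu$ be a ray from $p$. Then $\theta:=\angle(\gamma'(0),\mu'(0))\ge\pi/(2L)$.
\end{lemma}

\begin{proof}
For $0<s\le a$ and $\tau\ge0$, we have
\begin{equation}\label{eq:orbits}
\Phi_\tau(\mu(s))=\mu(T_\tau(s)),\qquad\Phi_\tau(\gamma(s))=\gamma(\min\{T_\tau(s),a\}),
\end{equation}
because the right-hand sides are trajectories, the second one by (\ref{eq:crit}).

Suppose that $L\theta<\pi/2$. Let $v:[0,\theta]\to\Sph_p^{n-1}$ be the unit speed arc from $\gamma'(0)$ to $\mu'(0)$. Fix $R>a$ and $\varepsilon>0$, and define, for $0\le\alpha\le\theta$,
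\[
t(\alpha):=\frac R{\cos L\alpha},\qquad s(\alpha):=T_{-\tau}(t(\alpha)),\qquad c(\alpha):=\exp_p\bigl(s(\alpha)v(\alpha)\bigr).
\]
(The first formula describes a straight segment in the flat cone $dt^2+L^2t^2d\alpha^2$.) We take $\tau$ so large that $\max s$ is less than $a$ and the injectivity radius at $p$, and that $\|d\exp_p\|\le1+\varepsilon$ on the closed ball of radius $\max s$. Then $r(c(\alpha))=s(\alpha)$. Since $s\le m(s)$, and $s'=t'\,m(s)/m(t)$ by (\ref{eq:T}),
\[
|c'|\le(1+\varepsilon)\sqrt{s'^2+s^2}\le(1+\varepsilon)\,\frac{m(s)}{m(t)}\sqrt{t'^2+m(t)^2}.
\]
By (\ref{eq:lip}), $\Phi_\tau$ stretches by a factor at most $m(t)/m(s)$ at $c(\alpha)$. So the Lipschitz curve $\Phi_\tau\circ c$ has speed at most
\[
(1+\varepsilon)\sqrt{t'^2+L^2t^2}=(1+\varepsilon)\,\frac{RL}{\cos^2L\alpha},
\]
and hence length at most $(1+\varepsilon)R\tan L\theta$. By (\ref{eq:orbits}), it joins $x$ to $\mu(t(\theta))$. The triangle inequality gives
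\[
\frac R{\cos L\theta}=d\bigl(p,\mu(t(\theta))\bigr)\le a+(1+\varepsilon)R\tan L\theta .
\]
Dividing by $R$ and letting $R\to\infty$ and $\varepsilon\to0$, we obtain $1\le\sin L\theta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:A2}
Let $G$ and $K$ be any functions as in {\rm (A--1)}; continuity is enough. If {\rm (B--1)} and {\rm (B--2)} hold, then $r$ has no critical point in $M\setminus\{p\}$, and $M$ is diffeomorphic to $\R^n$.
\end{theorem}

\begin{proof}
Suppose that $x\ne p$ is critical. By (\ref{eq:crit}), there are two minimal geodesics from $p$ to $x$, with initial vectors $v_1\ne v_2$. Neither minimizes beyond $x$, so $v_1,v_2\notin A_p$.

Every vector of $A_p$ makes an angle at least $\delta(K^*)$ with $v_1$ and $v_2$. This is trivial if $\delta(K^*)=0$. Otherwise, (\ref{eq:L}) and $K^*\le K_-$ give $L<\infty$ and $\delta(K^*)\le\pi/(2L)$, and Lemma \ref{lem:angle} applies. By Lemmas \ref{lem:mass} and \ref{lem:caps},
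\[
\limsup_{t\to\infty}\frac{\vol B_t(p)}{\vol B_t(\tilde p)}\le\nu(A_p)<1-F(\delta(K^*)),
\]
contrary to (B--2). Theorem \ref{thm:GS} completes the proof.
\end{proof}

\end{document}
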